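# The Control of Conservative Systems — Capture without Chaos —

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ott–Grebogi–Yorke method can hold an unstable periodic orbit only after the free motion has come close to it. In a Hamiltonian system this takes long, and from a regular island it never happens. We replace the wait by a memoryless feedback, through the same single parameter and within the same range δ, that makes phase volume grow everywhere except at the target. We prove that capture then takes a time of order 1/δ, with no assumption of chaos, and that this order is optimal. Away from the target, the feedback tolerates model errors, drift and conservative noise of a size independent of δ. For the kicked rotor it is explicit, does not depend on the force, and attains the minimax mean waiting time, including the leading constant. Applications to the cosine billiard and the diamagnetic Kepler problem follow.

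## Introduction

In 1896 Zermelo confronted Boltzmann with Poincaré's recurrence theorem. Boltzmann accepted the theorem and replied that nobody could wait long enough for the recurrence. The control of Hamiltonian chaos meets the same difficulty.

The method of Ott, Grebogi and Yorke (OGY) [1] lets a trajectory wander until it nears an unstable periodic orbit (UPO), and then puts it on the stable manifold by a small change of a parameter. Dubé and Després [2] demonstrated numerically that this works in two conservative systems, the cosine billiard and the diamagnetic Kepler problem. They singled out noise, parameter drift and the waiting time as remaining complications. When volume is conserved, waiting has three defects:

- *It is slow.* The fraction of initial conditions that visit a set $B$ within $n$ steps is at most $(n+1)\operatorname{vol}B$. For a ball of radius δ in the plane, the wait is at least of order $\delta^{-2}$.
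- *It is erratic.* Trajectories stick to invariant curves, which can lengthen the wait greatly [3].
- *It can be endless.* No trajectory leaves a regular island.

Later work removes parts of this difficulty. Targeting [4,5] builds short paths through the chaotic region from a global model or a library of orbits. Controllability theorems [6] show that small controls can cross invariant curves. Travel times are known for periodic free motion [7], and for a known incompressible flow with control in every direction [8]. A recent result for Hamiltonian systems [9] assumes bounds on the uncontrolled hitting times in order to bound the controlled one.

Closest to our approach are Rantzer's density functions [10] and the Lyapunov measures of Vaidya and co-workers [11]. The principle that a suitable density certifies convergence of almost every trajectory is theirs, and Raghunathan and Vaidya computed a stabilizing feedback for a standard map by linear programming from the full model. We show that, for conservative dynamics and arbitrarily small δ, such a certificate can always be constructed from accessibility alone. This gives a waiting-time law with the optimal dependence on δ, valid for a whole neighbourhood of models. To our knowledge, no such law was available for mixed phase spaces.

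We first develop the general strategy (Theorem 1) and a variant that needs no model (Theorem 2). We then treat the kicked rotor (Theorem 3) and the two Hamiltonian systems of [2].

## The Control Strategy

The idea is simple. If the closed-loop map is one-to-one and expands volume by a factor $1+h\delta$ outside the capture region, the uncaptured trajectories run out of room after about $1/(h\delta)$ steps.

Our working conditions are the following.

1. The phase space $M$ is a Riemannian manifold, not necessarily compact, with a smooth volume $dx$ of total mass 1. The model is a family $F_p(x)$, smooth near $M\times\{p=0\}$, and $F=F_0$ is a volume-preserving diffeomorphism. The scalar parameter obeys $|p|\le\delta$. We write
$$F_p=F\circ G_p,\qquad X=\partial_pG_p|_{p=0}.$$

2. The target is a hyperbolic point $z$ of period $m$ with one unstable direction, and $X(z)$ is not tangent to its stable manifold. This is the OGY condition $\mathbf f_u\cdot\mathbf V\ne0$ of [2].

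3. Near $z$ we use coordinates $(s,u)$ in which $X=\partial_u$, the local stable manifold is $\{u=0\}$, and $F^m$ contracts $|s|$ on it by a factor $\lambda<1$. We fix an arbitrarily small box $Q=\{|s|<\rho,\ |u|<\rho\}$, the coordinates being valid on the doubled box. Put
$$W=Q\cap\{u=0\},\qquad Q^\pm=Q\cap\{\pm u>0\},\qquad \mathcal C=Q\cap\{|u|\le\delta/2\}.$$
The *waiting time* τ is the first $n\ge0$ with $x_n\in\mathcal C$. The symbol Pr refers to $x_0$ distributed according to volume.

4. A *move* is an application of $F$, of $F^{-1}$, or of the flow of $X$ for any time for which it is defined. The *accessible set* $A$ consists of the points that finitely many moves carry into $Q$. It is open and invariant under moves. Moves are only a bookkeeping device: the controller never performs them.

5. The true dynamics is $x_{n+1}=\Phi_n(G_{p_n}x_n)$, with unknown measurable maps $\Phi_n:A\to A$. It is *β-admissible* if, for all $n$, $x$ and Borel sets $E$,
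$$\operatorname{dist}(\Phi_nx,Fx)\le\beta,\qquad \operatorname{vol}(\Phi_n^{-1}E)\le e^{\beta\delta}\operatorname{vol}E. \tag{1}$$
The choice $\Phi_n=F$ is admissible for every β.

The set $A$ contains every point whose free orbit ever visits $Q$, hence every point that the OGY method can capture. Usually it is much larger. Suppose the fields $(F^k)^*X$, $k\in\mathbb Z$, span the tangent space at $x$. Their flows are compositions of moves, so by the inverse function theorem moves join $x$ to all nearby points. If this holds everywhere and $M$ is connected, then $A=M$.

Below, $C$ denotes constants independent of δ, β and $n$.

### Construction of the Feedback

**Step 1: carry a volume source to the target.** Let $g\in C_c^\infty(A)$. We claim that there are $\kappa_0,\psi\in C_c^\infty(A)$ and $g_Q\in C_c^\infty(Q)$ with
$$\operatorname{div}(\kappa_0X)+\psi\circ F-\psi=g-g_Q. \tag{2}$$

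The left sides of (2) form a linear space $\mathcal Z$. The argument, in the spirit of Moser [12], is that a move changes a density only by an element of $\mathcal Z$.

For $F^{\pm1}$, the differences $g-g\circ F^{\mp1}$ belong to $\mathcal Z$: take $\kappa_0=0$ and $\psi=g\circ F^{-1}$ or $\psi=-g$. For the flow, let $g_t$ be the density of $g\,dx$ transported for time $t$. The continuity equation $\partial_tg_t+\operatorname{div}(g_tX)=0$ gives
$$g-g_t=\operatorname{div}\Big(X\int_0^tg_{t'}\,dt'\Big)\in\mathcal Z .$$

Each point of $A$ has a neighbourhood that one fixed sequence of moves carries into $Q$. Split $g$ by a finite partition of unity subordinate to such neighbourhoods, transport each piece, and add the differences. This proves (2).

**Step 2: concentrate the sink on the stable manifold.** Write $dx=\omega\,ds\,du$ in $Q$ and define
$$\kappa_1=\frac1\omega\int_{-\rho}^u\omega g_Q\,du'\ \text{ on }Q^-,\qquad \kappa_1=-\frac1\omega\int_u^{\rho}\omega g_Q\,du'\ \text{ on }Q^+,$$
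with $\kappa_1=0$ elsewhere. Off $W$ we have $\operatorname{div}(\kappa_1X)=\omega^{-1}\partial_u(\omega\kappa_1)=g_Q$. Therefore $\kappa=\kappa_0+\kappa_1$ satisfies
$$\boxed{\operatorname{div}(\kappa X)+\psi\circ F-\psi=g\quad\text{on }A\setminus W.} \tag{3}$$

The only singularity of κ is a jump across $W$. Continuing either formula for $\kappa_1$ across $W$ and cutting it off, we obtain $\kappa^\pm\in C_c^\infty(A)$ with $\kappa=\kappa^\pm$ outside $Q^\mp\cup W$.

Choose $h>0$ with $h\sup|\kappa|\le1/4$. Until capture, we apply
$$p_n=h\delta\,\kappa(x_n). \tag{4}$$
Neither κ nor $h$ depends on δ.

**Step 3: check that the feedback is one-to-one.** Put $\Psi(x)=G_{h\delta\kappa(x)}(x)$ and $D=A\setminus\mathcal C$. The maps $\Psi^\pm$ defined in the same way from $\kappa^\pm$ equal the identity outside a compact subset of $A$ and are $C^1$-close to it. For small δ they are diffeomorphisms of $A$.

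Two points of $D$ are governed by the same map $\Psi^\pm$ unless one lies in $Q^+$ and the other in $Q^-$. In that case their $u$-coordinates are above $\delta/2$ and below $-\delta/2$. Since Ψ changes $u$ by at most $\delta/4+O(\delta^2)$, their images still have opposite signs of $u$. Hence Ψ is injective on $D$.

**Step 4: count the volume.** The Jacobian $J$ of Ψ satisfies, uniformly on $D$,
$$\log J=h\delta\operatorname{div}(\kappa X)+O(\delta^2).$$
Since ψ and $\psi\circ F$ are Lipschitz, (1) gives $\psi(\Phi_n\Psi x)=\psi(Fx)+O(\beta+\delta)$. Thus (3) yields
$$J(x)\,e^{h\delta\psi(\Phi_n\Psi x)}\ \ge\ e^{h\delta\psi(x)}\,e^{h\delta g(x)-C\delta(\beta+\delta)}\qquad(x\in D).$$

Multiply by $\xi(\Phi_n\Psi x)$, where $\xi\ge0$ is any measurable function, and integrate over $D$. By Step 3 we may change variables, and then use the volume condition in (1). With $\gamma=C(\beta+\delta)$ this gives
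$$\int_D\xi(\Phi_n\Psi x)\,e^{h\delta g(x)}\,e^{h\delta\psi(x)}dx\ \le\ e^{\gamma\delta}\int_A\xi\,e^{h\delta\psi}dx .$$

We iterate this inequality $n$ times. For small δ, any two values of the weight $e^{h\delta\psi}$ differ by a factor of at most 2, so
$$\int_{\{x_0\in A,\ \tau\ge n\}}\xi(x_n)\exp\Big(h\delta\sum_{j<n}g(x_j)\Big)dx_0\ \le\ 2e^{\gamma\delta n}\int_A\xi\,dx. \tag{5}$$

**Step 5: hold the orbit.** After capture we switch to the OGY rule. Once per period we choose the small $p$ for which $u(G_px)=0$, and at the other steps we set $p=0$.

### Capture and Its Duration

In summary, the learning and control stages keep their role, and the transient stage is now governed by (4).

**Theorem 1.**

(a) *Let $M$ be compact and $A=M$. There are κ and $h,\beta,\delta_0>0$ such that, for all $\delta\le\delta_0$ and all β-admissible dynamics,*
$$\Pr(\tau\ge n)\le2e^{-h\delta n/2}\qquad\text{for all } n .$$
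*Almost every initial condition is captured, and the mean waiting time is at most $4/(h\delta)$.*

(b) *In general, for every $\eta>0$ there are κ and $h,T,\beta,\delta_0>0$ such that, for all $\delta\le\delta_0$ and all β-admissible dynamics,*
$$\Pr(x_0\in A,\ \tau\ge T/\delta)\le\eta .$$

(c) *There is $c>0$ with the following property for small δ. Suppose that $\operatorname{dist}(\Phi_nx,Fx)\le\sigma\le c\delta$ on the doubled box and its first $m-1$ images. Then Step 5 respects $|p|\le\delta$ forever, and $k$ periods after capture the trajectory is within $C(\lambda^k+\sigma)$ of the UPO.*

*Proof.* (a) Take $g=1$ and $\xi=1$ in (5), with β and $\delta_0$ so small that $\gamma\le h/2$.

(b) Choose a compact $K\subset A$ with $\operatorname{vol}(A\setminus K)\le\eta/16$, and $g\ge0$ equal to 1 on $K$. This fixes κ and $h$. Choose $T$ with $4e^{-hT/2}\le\eta/2$ and put $n=\lceil T/\delta\rceil$. Take β and $\delta_0$ so small that $e^{\gamma\delta n}\le2$. All events below are understood to include $x_0\in A$.

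With ξ the indicator of $A\setminus K$, (5) gives $\Pr(\tau\ge j,\ x_j\notin K)\le\eta/4$ for every $j\le n$. Let $N$ count the indices $j<n$ with $x_j\in K$. Summing over $j$ and using Markov's inequality, we get
$$\Pr(\tau\ge n,\ N<n/2)\le\eta/2 .$$
With $\xi=1$, (5) gives
$$\Pr(\tau\ge n,\ N\ge n/2)\le4e^{-h\delta n/2}\le\eta/2 .$$

(c) We have $G_p(s,u)=(s,u+p)+O(p^2)$. On $\mathcal C$ the required parameter therefore exists, satisfies $|p|\le2|u|\le\delta$, and changes $s$ by $O(u^2)$. One period later the coordinates obey
$$|u'|\le C\sigma,\qquad |s'|\le\lambda|s|+Cu^2+C\sigma .$$
For small $c$ and δ the new point is again in $\mathcal C$. Iterating these inequalities proves the claim. ∎

**The order 1/δ cannot be improved.** Let $M$ be compact, let the model be exact, and let $L$ be a Lipschitz function with $L\circ F=L$. Then $L=L(z)$ on $W$, and each controlled step changes $L$ by at most $C\delta$. Every strategy, even one that knows the model perfectly, thus needs
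$$\tau\ge\frac{|L(x_0)-L(z)|}{C\delta}-1. \tag{6}$$

A KAM island supplies such a function. By the smooth KAM theorem [13], around a nonresonant elliptic fixed point with twist there is an annulus with a smooth radial coordinate $R$ whose level curves are invariant for all values in a compact set Σ of positive length. Let $L$ be the length of $\Sigma\cap(-\infty,R]$, extended by constants on both sides of the annulus. It is Lipschitz and invariant. For a target outside the island, (6) gives $\tau\ge c/\delta$ throughout its inner disc.

### An Alternative without Any Model

The model enters (3) only through $\psi\circ F$. If we can push in every direction, that term is not needed.

On the unit flat torus $\mathbb T^d$, consider
$$x_{n+1}=\Phi_n(x_n+p_n),\qquad p_n\in\mathbb R^d,\quad|p_n|\le\delta,$$
where the $\Phi_n$ are arbitrary volume-preserving measurable maps. Let τ be the entrance time into an open set with smooth boundary, and let $K\ne\emptyset$ be its complement. The Cheeger constant of $K$ is
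$$h_K=\inf\frac{\operatorname{area}(\partial E)}{\operatorname{vol}E},$$
taken over smooth open sets $E$ with closure in the interior of $K$. A *strategy* is any measurable rule that chooses $p_n$ from the observed past.

**Theorem 2.** *For every $h<h_K$ there is a smooth field $Y$, $|Y|\le1$, such that for small δ the feedback $p=\delta Y(x)$ gives $\Pr(\tau\ge n)\le e^{-h\delta n}$ for all $n$ and all sequences $\Phi_n$.*

*For every $h>h_K$ there is $c>0$ such that, for small δ, any strategy and any $n$, some sequence $\Phi_j$ gives $\Pr(\tau\ge n)\ge ce^{-h\delta n}$.*

*Proof.* The first part uses the continuous max-flow min-cut duality of Strang [14], which we recall in the form needed. By the minimax theorem,
$$\sup_{|Y|\le1}\ \min_K\operatorname{div}Y=\min_\pi\ \sup_{|Y|\le1}\int\operatorname{div}Y\,d\pi,$$
where π ranges over probability measures on $K$.

If the inner supremum is finite, π has a density $f$ of bounded variation, and the supremum is its total variation. Compose $f$ with a diffeomorphism near the identity that moves its support into the interior of $K$, and mollify. The ratio of variation to mass increases arbitrarily little. For the resulting smooth function that ratio is at least $h_K$, by the coarea formula and Sard's theorem.

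So some $Y$ has $\operatorname{div}Y>h$ on $K$. For small δ, the map $x\mapsto x+\delta Y(x)$ is a diffeomorphism with Jacobian at least $e^{h\delta}$ on $K$. The count of Step 4, with $\psi=0$, gives the bound.

For the second part, choose $E$ with ratio $h_E<h$. Identify $E$, with its normalized volume, measurably with a circle. Let the $\Phi_j$ be independent uniform rotations of that circle, and the identity outside $E$.

If $x_j\in E$ is farther than δ from $\partial E$, then $x_{j+1}$ is uniform in $E$ and independent of the past, whatever the control. The excluded layer has relative volume $h_E\delta+O(\delta^2)$. The average of $\Pr(\tau\ge n)$ over the rotations is therefore at least $\operatorname{vol}(E)\,e^{-h\delta n}$ for small δ, and some realization attains the average. ∎

Theorem 2 is a deterministic counterpart of exit-time bounds for diffusions that are uniform in an incompressible drift [15].

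## Mathematical and Physical Applications

We present three examples. In the first, everything is explicit. The other two are the Hamiltonian systems of [2].

### Kicked Rotor

Consider
$$\theta_{n+1}=2\theta_n-\theta_{n-1}+f_n(\theta_n)+p_n\pmod1,$$
with arbitrary measurable forces $f_n$. The state is $(a,b)=(\theta_{n-1},\theta_n)\in\mathbb T^2$. The free map preserves area, and $G_p(a,b)=(a-p,b)$.

Let $I$ be an arc of length $\ell<1$, with indicator χ, and let $a=w(b)$, $b\in I$, be the target curve. A kick $|p|\le\delta$ can put the state on this curve exactly when the state lies in
$$\mathcal C=\{b\in I,\ |a-w(b)|\le\delta\}.$$
This strip has area $2\delta\ell$, and τ now denotes its entrance time. Outside it we apply $p=\delta\kappa(a,b)$, where
$$\kappa(a,b)=\begin{cases}1-2\displaystyle\int_{w(b)}^a(1+\ell-\chi(t))\,dt,& b\in I,\quad w(b)\le a<w(b)+1,\\[3mm]-2\displaystyle\int_0^a(\ell-\chi(t))\,dt,& b\notin I.\end{cases} \tag{7}$$
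The force does not appear in (7).

**Theorem 3.** *Let $\delta\le\ell/8$. The feedback (7) satisfies $|p|\le\delta$ and, for every sequence of forces,*
$$\Pr(\tau\ge n)\le\frac{\Lambda^{-n}}{1-2\delta},\qquad\Lambda=\sqrt{(1+2\delta\ell)^2-4\delta^2}. \tag{8}$$
*Conversely, for every strategy there is a sequence of forces, each constant in θ, for which the mean waiting time is at least $1/(2\delta\ell)-3$. The minimax mean waiting time is therefore*
$$\frac{1+O(\delta/\ell)}{2\delta\ell},$$
*and (7) attains it to this accuracy.*

*Proof.* For $b\in I$, κ decreases from 1 to $-1$ as $a$ goes once around the circle. For $b\notin I$, it is periodic and $|\kappa|\le2\ell(1-\ell)$. In both cases the map $a\mapsto a-\delta\kappa$ has derivative
$$J(a,b)=1+2\delta\,[\ell+\chi(b)-\chi(a)]>0 .$$
For $b\notin I$ this map is a homeomorphism of the circle. For $b\in I$ it sends the uncaptured arc $(w+\delta,\ w+1-\delta)$ increasingly into $(w,\ w+1)$.

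The closed loop is thus injective off $\mathcal C$, and successive changes of variables give
$$\int_{\{\tau\ge n\}}\prod_{j<n}J(x_j)\,dx_0\le1 .$$

A factor equals $1+2\delta\ell+2\delta$ when θ enters $I$, and $1+2\delta\ell-2\delta$ when it leaves. Otherwise it equals $1+2\delta\ell\ge\Lambda$. Entrances and exits alternate, and each pair contributes $\Lambda^2$. An unpaired entrance contributes at least Λ, and an unpaired exit at least $(1-2\delta)\Lambda$. The product is therefore at least $(1-2\delta)\Lambda^n$, which proves (8). Summing over $n\ge1$ gives the upper bound on the mean.

For the converse, let the $f_n$ be independent uniform constants. Whatever the strategy, the angles $\theta_n$ are then independent and uniform. Let $Z_n$ be the probability of $\{\tau\ge n\}$ in this enlarged probability space, and let $q_n$ be the density of $\theta_{n-1}$ on that event. Then $q_0=1$ and
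$$q_{n+1}(b)=Z_n-\chi(b)\int_{|a-w(b)|\le\delta}q_n(a)\,da .$$
With $Z_{-1}=Z_0=1$, it follows that $q_n\le Z_{n-1}$ and
$$Z_{n+1}\ge Z_n-2\delta\ell\,Z_{n-1}.$$

Let $y$ be the larger root of $y(1-y)=2\delta\ell$, so that $y\ge1-4\delta\ell$. By induction, $Z_{n+1}\ge yZ_n$. Hence
$$\sum_{n\ge1}Z_n\ge\frac y{1-y}=\frac{y}{2\delta\ell}-1\ge\frac1{2\delta\ell}-3 .$$
Some realization of the forces attains this average. ∎

The capture rate equals the area of the strip, to leading order. Under (7), every rotor, however regular, is captured at least as fast as a sequence of independent random angles, to that order. Three consequences follow.

*Standard map.* Take any kick strength and any saddle orbit. Since $DF\,\partial_a=-\partial_b$, the stable direction cannot be $\partial_a$ at two consecutive points. At some point of the orbit the local stable manifold is therefore a graph $a=w(b)$. Step 5 applies with $p=a-w(b)$, and almost every point of the torus converges to the UPO, with mean waiting time $O(1/\delta)$.

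*Linear information only.* Replace $w$ by its tangent line, which is all that the learning stage of [2] provides, and take $I$ centred at the periodic point with $\ell=c\sqrt\delta$. A captured point with coordinate $s$ is kicked to within $O(s^2)$ of the stable manifold. One period later it satisfies $|s'|\le\lambda|s|+Cs^2$ and lies within $Cs^2\le Cc^2\delta$ of the tangent line. For small $c$ it stays captured and converges. The mean waiting time is $O(\delta^{-3/2})$. This is the exponent that the heuristic formula of [1] gives for a chaotic area-preserving map, now guaranteed with or without chaos.

*Every initial condition.* Begin with two independent kicks, uniform in $[-\delta,\delta]$. The state then has density at most $1/(4\delta^2)$. By (8), the mean waiting time from any starting point is $O\big(\log(1/\delta)/(\delta\ell)\big)$.

### Billiard Dynamics

The cosine billiard has boundary $r=1+\epsilon\cos\phi$. It is strictly convex for $0<\epsilon<1/2$, which includes the value $0.3$ used in [2]. We set the deformation to $\epsilon+p_n$ during free flight, so that the wall is at rest at each impact.

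The state is the oriented line of flight. We label it by the polar angle ϕ at which it meets the nominal wall and by its angle of incidence $\alpha\in(-\pi/2,\pi/2)$. Thus $M$ is an open annulus and $F$ is the usual billiard map. Let $z_+=(0,0)$ and $z_-=(\pi,0)$ be the two states of the orbit along the symmetry axis, which no choice of $p$ can change.

**Theorem 4.** *For every $0<\epsilon<1/2$ and every UPO satisfying the OGY condition, $A$ contains $M\setminus\{z_+,z_-\}$. Hence all but a prescribed fraction η of the entire phase space, islands and caustics included, can be captured within $T(\eta)/\delta$ collisions for small δ.*

*Proof.* We first identify $X$, using the generating function of [16]. Let $e,e'$ be the incoming and outgoing unit directions, with angles $\vartheta,\vartheta'$. The impact point $P$ maximizes $\langle P,e-e'\rangle$ over the table. Call the maximum $S$.

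The derivatives $\partial_\vartheta S$ and $-\partial_{\vartheta'}S$ are the signed distances of the two lines from the origin, so $S$ generates the billiard map. Consequently $X$ is, up to sign, the Hamiltonian field of $\partial_\epsilon S=2H$, where
$$H=v(\phi)\cos\alpha,\qquad v(\phi)=\frac{\cos\phi\,(1+\epsilon\cos\phi)}{\sqrt{1+2\epsilon\cos\phi+\epsilon^2}} .$$
Here $v$ is the normal displacement of the wall per unit change of ε. Note that $|v|\le|\cos\phi|$, $v(0)=1$ and $v(\pi)=-1$.

With $t=\epsilon\cos\phi$, the derivative $dv/d(\cos\phi)$ has the sign of
$$3t^2+(3+2\epsilon^2)t+1+\epsilon^2 .$$
This is positive, because its discriminant is $4\epsilon^4-3<0$. The orbits of $X$ are therefore:

- the two critical points $z_\pm$;
- the two segments $\phi=\pm\pi/2$, on which $H=0$;
- the ovals $\Gamma_c=\{H=c\}$, $0<|c|<1$, which surround $z_+$ for $c>0$ and $z_-$ for $c<0$.

We claim that $H\circ F$ is nonconstant on each segment and each oval. For a segment this is clear, because the rays from one boundary point reach all other boundary points.

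Suppose that $H\circ F$ is constant on $\Gamma_c$. Then $F(\Gamma_c)$ is a closed curve inside a level set of $H$, so it is an oval $\Gamma_{c'}$. The map $F$ carries the enclosed disc to the enclosed disc and exchanges $z_+$ and $z_-$. Hence $c$ and $c'$ have opposite signs.

Take a state of $\Gamma_c$ whose impact point $P$ is on the symmetry axis, so that $\cos\alpha=|c|$ and $\alpha\ne0$. Its next impact point $P'$, with polar angle $\phi'$, lies on the other side of the vertical line through the origin $O$. The triangle $OPP'$ has angle $|\alpha|$ at $P$. Its exterior angle at $O$ is larger than $|\alpha|$ and has cosine $|\cos\phi'|$. Thus
$$|c'|\le|\cos\phi'|<\cos\alpha=|c| .$$

Time reversal $\alpha\mapsto-\alpha$ preserves each oval and conjugates $F$ to $F^{-1}$. So $F(\Gamma_{c'})=\Gamma_c$ as well, and the same argument gives $|c|<|c'|$. This contradiction proves the claim.

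Every nontrivial orbit of $X$ thus contains a point where $X$ and $F^*X$ are independent. Its equivalence class under moves contains an open set, and is therefore open. The connected set $M\setminus\{z_+,z_-\}$ is a union of such classes, so it is a single class, and it meets $Q$. Theorem 1(b) completes the proof. ∎

### Diamagnetic Kepler Problem

We use the scaled Hamiltonian of [2],
$$\tfrac12(p_\nu^2+p_\mu^2)-\epsilon(\nu^2+\mu^2)+\tfrac18\nu^2\mu^2(\nu^2+\mu^2)=2,$$
with ε reset at each crossing of the section $\mu=0$, $\dot\mu>0$. For $\epsilon<0$ the energy shell is compact and
$$\ddot\mu=-\big(2|\epsilon|+\tfrac14\nu^4+\tfrac12\nu^2\mu^2\big)\mu .$$

By Sturm's comparison theorem, a solution with $\mu\not\equiv0$ has simple zeros at most $\pi/\sqrt{2|\epsilon|}$ apart, in both time directions. The return map is thus an area-preserving diffeomorphism of the open ellipse $p_\nu^2-2\epsilon\nu^2<4$, and it depends smoothly on ε.

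Theorem 1(b) therefore applies at every negative scaled energy, to every UPO satisfying the OGY condition. Among all initial conditions that passive waiting would ever bring to the target, all but a set of area η are captured within $T(\eta)/\delta$ crossings. We have not determined whether $A$ has full area in this example.

### Properties of the Control Procedure

- *No chaos is needed.* Ergodicity and mixing appear nowhere in the proofs.
- *Precise information is needed only locally.* The accuracy $c\delta$ is required on a small fixed neighbourhood of the UPO. Elsewhere an accuracy β independent of δ suffices. A $C^1$-small error in $X$ outside $Q$ adds a small term to (3) and is absorbed in γ in the same way.
- *Drift and noise are covered.* The maps $\Phi_n$ may change at every step. Random volume-preserving disturbances independent of $x_0$ are treated realization by realization. In Theorems 2 and 3 they may have any size during the transient.
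- *Weak dissipation is allowed.* Condition (1) permits volume contraction at a rate up to $\beta\delta$.

There are also limitations. In a strongly mixing system, passive waiting for the same long strip can already take a time of order $1/\delta$, and targeting with an exact model can be logarithmic [4]. Our gain is a guarantee that survives islands and an inexact model. The constants of Theorem 1 depend on the system, and in part (b) also on η. Strongly dissipative systems are not covered.

## Conclusions and Future Perspectives

In a conservative system, a feedback of size δ can make volume grow at a rate proportional to δ wherever the target is accessible. This alone forces capture in a time of order $1/\delta$, which is the best possible order in the presence of KAM islands. For the kicked rotor, and for unknown dynamics controlled in all directions, the optimal rate is determined exactly to leading order.

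Three questions remain. The first is the best waiting time for orbits with several unstable directions, whose stable manifolds are too thin for Step 2. The second is the extent of the accessible set in the diamagnetic Kepler problem. The third is the size of the constants in the billiard, for which a numerical implementation of Steps 1 and 2 would be the natural next step.
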